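\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tm}{T_{\max}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Mass threshold for non-symmetric chemotaxis systems]{Mass threshold for global existence in multi-species chemotaxis systems with non-symmetric interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B44; 35B40; 35B51; 35K40; 92C17}
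\keywords{Chemotaxis; several species; non-symmetric interaction; critical mass; Liouville system}

\begin{abstract}
We study the Keller--Segel system for $n$ species in the plane,
\begin{equation*}
\begin{cases}
\tau_i\partial_tu_i=\Delta u_i-\nabla\cdot(u_i\nabla v_i),\\
0=\Delta v_i+\sum_ja_{ij}u_j,
\end{cases}
\end{equation*}
with a nonnegative interaction matrix $(a_{ij})$. The sharp condition on the masses for global existence is known when this matrix is symmetrizable, in which case there are a free energy and a virial identity. We find the sharp condition for every nonnegative matrix. A min-max formula over the radial steady states defines a homogeneous function $\Lambda$ of the mass vector $m$. All solutions of mass $m$, radial or not, are global if and only if $\Lambda(m)\leq1$, and every radial solution blows up in finite time if $\Lambda(m)>1$. For three or more species that attract each other in a cycle, the critical masses lie on no quadric. Decay and self-similar asymptotics are obtained below the threshold.
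\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with the Cauchy problem for the parabolic-elliptic chemotaxis model with $n$ species
\begin{equation}\label{sys}
\begin{cases}
\tau_i\partial_tu_i=\Delta u_i-\nabla\cdot(u_i\nabla v_i), & x\in\R^2,\ t>0,\\
0=\Delta v_i+\sum_{j=1}^na_{ij}u_j, & x\in\R^2,\ t>0,\\
u_i(\cdot,0)=u_{0,i}, & x\in\R^2,
\end{cases}
\qquad i=1,\dots,n,
\end{equation}
where $\tau_i>0$ and $A=(a_{ij})$ is a matrix with nonnegative entries. The second equation is understood as $\nabla v_i=-\frac1{2\pi}\frac{x}{|x|^2}*\sum_ja_{ij}u_j$. We write $m=(m_1,\dots,m_n)$ for the vector of the masses $m_i=\int_{\R^2}u_{0,i}\dd x$.

The system is the multi-species form of the Keller--Segel model \cite{KS}. The function $u_i$ is the density of the $i$-th population, and $a_{ij}$ measures how strongly that population is drawn to the signals emitted by the $j$-th. Production and perception of a signal are different processes, so nothing forces $a_{ij}=a_{ji}$. We ask for which mass vectors all solutions of \eqref{sys} are global.

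For $n=1$ and $a_{11}=1$ the answer is $m\leq8\pi$. See \cite{JL,BKLN2,BDP,BCM,Wei}, and \cite{BC} for a recent classification of the radial dynamics.

For $n\geq2$, the theory begun by Wolansky \cite{Wo} assumes that $A$ is \emph{symmetrizable}, that is, $w_ia_{ij}=w_ja_{ji}$ for some weights $w_i>0$. Then \eqref{sys} has a free energy, and a weighted sum of the second moments is affine in time. The relevant quantity is
\begin{equation}\label{R}
R(m):=\max_{\emptyset\neq J\subset\{1,\dots,n\}}
\frac{\sum_{i,j\in J}w_ia_{ij}m_im_j}{8\pi\sum_{i\in J}w_im_i},
\end{equation}
which comes from the work of Chipot, Shafrir and Wolansky on Liouville systems \cite{CSW,SW}. Conca, Espejo and Vilches \cite{CEV,EVC} found the threshold curve $R(m)=1$ for two species with a common signal. For any number of species, global existence in the range $R(m)<1$ is due to He and Tadmor \cite{HT} and to Karmakar and Wolansky \cite{KW1}. The latter authors treated critical masses in \cite{KW2}.

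Symmetrizability is exceptional once $n\geq3$, since it requires $a_{12}a_{23}a_{31}=a_{21}a_{32}a_{13}$. Without it, neither a free energy nor a virial identity is available. He and Tadmor \cite{HT} also proved global existence for their essentially dissipative matrices, in which the attractions form no cycle. To our knowledge the threshold for a general matrix has remained open, even for three species each of which follows only the next one.

Our approach comes from a recent paper of Mao, Wang and Yan \cite{MWY} on a single species with critical flux limitation in a ball. They determine the critical mass of radial solutions without using a free energy. It is the supremum of the accumulated densities of the steady states. These densities are barriers, the barriers give an $\varepsilon$-regularity criterion, and the strong maximum principle extends global existence to the critical mass itself. For the classical equation this scheme goes back to \cite{BKLN1,Su}. We show that it determines the threshold for \eqref{sys}, although the steady states are no longer explicit and their masses no longer reduce to one number.

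\subsection*{Main results and ideas}

Inequalities between vectors are meant componentwise, and $x>y$ means that $x_i>y_i$ for every $i$. For $\alpha\in[0,\infty)^n$ let $B=B^\alpha$ solve
\begin{equation}\label{steady}
4\pi sB_i''+(AB)_iB_i'=0\quad(s>0),\qquad B(0)=0,\quad B'(0)=\alpha .
\end{equation}
Then $x\mapsto B'(\pi|x|^2)$ is the radial steady state of \eqref{sys} with central densities $\alpha$, and
\begin{equation*}
\sigma(\alpha):=\lim_{s\to\infty}B^\alpha(s)\in[0,\infty]^n
\end{equation*}
is its mass vector. With the convention $m_i/\infty=0$, we define
\begin{equation}\label{Lambda}
\Lambda(m):=\inf_{\alpha>0}\ \max_{1\leq i\leq n}\frac{m_i}{\sigma_i(\alpha)}
\qquad\text{for } m\in(0,\infty)^n .
\end{equation}
This function is nondecreasing and positively homogeneous of degree one, hence continuous. It does not depend on the $\tau_i$. If $n=1$ and $a_{11}=1$, then $\sigma\equiv8\pi$ on $(0,\infty)$ and $\Lambda(m)=m/(8\pi)$.

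\begin{theorem}\label{thm:main}
Let $n\geq1$ and $\tau_i>0$, and let $A$ be any nonnegative $n\times n$ matrix. Assume that
\begin{equation}\label{data}
u_{0,i}\in L^1(\R^2)\cap L^\infty(\R^2),\qquad u_{0,i}\geq0,\qquad m_i>0\qquad(i=1,\dots,n),
\end{equation}
and let $u$ be the solution of \eqref{sys} on $[0,\Tm)$ from Proposition~\ref{prop:local}.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:blowup})} If $\Lambda(m)>1$ and $u_0$ is radial, then $\Tm<\infty$.
\item \textup{(Theorem~\ref{thm:sub})} If $\Lambda(m)<1$, then $u$ is global and bounded, and $\|u(t)\|_{L^\infty}\leq C/t$ with $C=C(m,A,\tau)$. If $u_0$ is radial, then $u$ is asymptotic to the unique radial self-similar solution of mass $m$.
\item \textup{(Theorem~\ref{thm:crit})} If $\Lambda(m)=1$, then $u$ is global. If $u_0$ is radial, then $t\|u(t)\|_{L^\infty}\to\infty$ as $t\to\infty$.
\end{enumerate}
In particular, all solutions of mass $m$ are global if and only if $\Lambda(m)\leq1$.
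\end{theorem}

Global existence needs no symmetry, no moment condition and no irreducibility of $A$. We do not prove that every non-radial solution with $\Lambda(m)>1$ blows up, and we obtain self-similar asymptotics only for radial data.

The second theorem, proved in Section~\ref{sec:eval}, describes the threshold.

\begin{theorem}\label{thm:eval}
Let $m\in(0,\infty)^n$.
\begin{enumerate}
\item For every nonnegative $A$,
\begin{equation}\label{dual}
\Lambda(m)=\max_{\alpha\geq0,\ \alpha\neq0}\ \min_{i:\,\alpha_i>0}\frac{m_i}{\sigma_i(\alpha)},
\end{equation}
and $\min_i(Am)_i\leq8\pi\Lambda(m)\leq\max_i(Am)_i$.
\item If $A$ is symmetrizable, then $\Lambda(m)=R(m)$.
\item Let $n\geq2$, and suppose that the nonzero entries of $A$ are exactly the $a_{i,i+1}$, with indices modulo $n$. Put $b_i:=a_{i,i+1}m_{i+1}$. If $\min_ib_i\leq4\pi$, then $\Lambda(m)<1$. For each $\beta>4\pi$ there is $K=K(\beta,n)$ such that $\Lambda(m)>1$ whenever $\min_ib_i\geq\beta$ and $\max_ib_i>K$. No nonzero polynomial of degree less than $n$ vanishes on $\{\Lambda=1\}$.
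\end{enumerate}
\end{theorem}

By \eqref{Lambda} and \eqref{dual}, each solution of \eqref{steady} with $\alpha>0$ bounds $\Lambda(m)$ from both sides. Part (3) shows that for $n\geq3$ no choice of coefficients in a quadratic condition gives the threshold.

As in \cite{JL,MWY}, we work with accumulated densities. For a radial solution, the masses $U_i(s,t)$ in the disc of area $s$ satisfy
\begin{equation*}
\tau_i\partial_tU_i=4\pi s\,\partial_s^2U_i+(AU)_i\,\partial_sU_i .
\end{equation*}
This system is cooperative whether or not $A$ is symmetric. Systems of accumulated densities have been used in \cite{ESV,TW}, among other places. For non-radial solutions we use the largest mass in a set of area $s$, following the symmetrization method of Talenti \cite{Ta} and of D\'iaz, Nagai and Rakotoson \cite{DNR}.

The moment inequality and the weighted $L^1$ estimates of \cite{MWY} rely on the nonlinear term being an exact derivative, which fails here. Two arguments replace them. The first is topological: every mass vector either lies strictly below some steady state or dominates the mass of a nonzero one. The second turns a steady state of the latter kind into a subsolution that collapses in finite time. Inflated and shrinking steady states are proposed as subsolutions for one species in \cite[Remark~3.1]{MWY} and the reference given there. We add a small constant density to them. The only information we then need on the steady state is that its tails decay faster than $|x|^{-2}$ by a power.

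Section~\ref{sec:local} contains the local theory and the comparison principle, and Section~\ref{sec:steady} treats the steady states. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:blowup}, \ref{sec:sub} and \ref{sec:crit}.

\section{Local existence and accumulated densities}\label{sec:local}

We first recall the standard local theory.

\begin{proposition}\label{prop:local}
Assume \eqref{data}. There are $\Tm\in(0,\infty]$ and a unique maximal mild solution
\begin{equation*}
u\in C([0,\Tm);L^1(\R^2))\cap L^\infty_{\mathrm{loc}}([0,\Tm);L^\infty(\R^2))
\end{equation*}
of \eqref{sys}. For $t>0$ it is smooth and positive, and $u(\cdot,t)$ vanishes at infinity. The masses are conserved, radial symmetry is preserved, and
\begin{equation}\label{ext}
\text{if }\Tm<\infty,\text{ then }\limsup_{t\nearrow\Tm}\|u(t)\|_{L^\infty}=\infty .
\end{equation}
\end{proposition}

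\begin{proof}
We have $\|\nabla v_i\|_{L^\infty}\leq C\|u\|_{L^1}^{1/2}\|u\|_{L^\infty}^{1/2}$ and $\|\nabla\e^{t\Delta}\|_{L^p\to L^p}\leq Ct^{-1/2}$. Hence the Duhamel formula defines a contraction on a ball of $L^\infty((0,T);L^1\cap L^\infty)$, with $T$ depending only on the size of $u_0$ in $L^1\cap L^\infty$. The usual bootstrap shows that $u$ is smooth in $t>0$ with values in $W^{k,1}\cap W^{k,\infty}$ for every $k$. Each $u_i$ solves a linear equation in divergence form with bounded drift, which gives positivity and conservation of mass. Thus \eqref{ext} holds, and radial symmetry follows from uniqueness.
\end{proof}

For a vector function $W(s,t)$ put
\begin{equation*}
\cP_i(W):=\tau_i\partial_tW_i-4\pi s\,\partial_s^2W_i-(AW)_i\,\partial_sW_i .
\end{equation*}
The equation $\cP(W)=0$ is invariant under $W\mapsto W(\lambda s,\lambda t)$. We use two accumulated densities,
\begin{equation*}
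U_i(s,t):=\int_{\{\pi|x|^2<s\}}u_i(x,t)\dd x,
\qquad
U_i^*(s,t):=\sup_{|E|=s}\int_Eu_i(x,t)\dd x .
\end{equation*}
Both are continuous on $[0,\infty)\times[0,\Tm)$, and
\begin{equation}\label{Ustar}
U_i^*(s,t)\leq\min\{m_i,\ s\|u_i(t)\|_{L^\infty}\},\qquad
\|u_i(t)\|_{L^\infty}=\lim_{s\searrow0}\frac{U_i^*(s,t)}{s}.
\end{equation}

\begin{lemma}\label{lem:radial}
If $u$ is radial, then $\cP(U)=0$ on $(0,\infty)\times(0,\Tm)$.
\end{lemma}

\begin{proof}
With $s=\pi r^2$ we have $\partial_sU_i=u_i$ and $-2\pi r\,\partial_rv_i=(AU)_i$. Integrating the first equation of \eqref{sys} over the disc gives $\tau_i\partial_tU_i=2\pi r\,\partial_ru_i+(AU)_iu_i$, and $2\pi r\,\partial_ru_i=4\pi s\,\partial_s^2U_i$.
\end{proof}

Since $U^*$ need not be smooth, we use the following notion.

\begin{definition}
A continuous vector function $V$ is a \emph{subsolution} if the following holds at every point $(s_0,t_0)$ off the parabolic boundary of its domain, and for every $i$. Whenever a scalar function $Z\in C^{2,1}$ satisfies $V_i\leq Z$ near $(s_0,t_0)$ for $t\leq t_0$, with equality at $(s_0,t_0)$, then
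\begin{equation}\label{visc}
\tau_iZ_t\leq4\pi s_0Z_{ss}+(AV)_iZ_s\qquad\text{at }(s_0,t_0).
\end{equation}
\end{definition}

Every $V\in C^{2,1}$ with $\cP(V)\leq0$ is a subsolution.

\begin{lemma}\label{lem:sym}
For every solution $u$, radial or not, $U^*$ is a subsolution on $[0,\infty)\times[0,\Tm)$.
\end{lemma}

\begin{proof}
Let $Z$ touch $U_i^*$ at $(s_0,t_0)$ as in the definition, so $s_0,t_0>0$. Write $f:=u_i(\cdot,t_0)$, and let $f^*$ be its decreasing rearrangement. As $f$ is continuous and positive and vanishes at infinity, $f^*$ is continuous and positive. Since $U_i^*(s,t_0)=\int_0^sf^*$, we have
\begin{equation*}
k:=f^*(s_0)=Z_s(s_0,t_0)>0 .
\end{equation*}
Choose $E$ with $\{f>k\}\subset E\subset\{f\geq k\}$ and $|E|=s_0$. Then $\int_Eu_i(x,t)\dd x\leq Z(s_0,t)$ for $t\leq t_0$ close to $t_0$, with equality at $t_0$. Hence $Z_t\leq\int_E\partial_tu_i\dd x$ at $(s_0,t_0)$.

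The functions $\nabla f$ and $\Delta f$ vanish almost everywhere on each level set of $f$, and the field $(f-k)_+\nabla v_i$ is Lipschitz with compact support. Therefore $\int_E\nabla\cdot(f\nabla v_i)=k\int_E\Delta v_i$, the function $\Theta(\ell):=\int_{\{f>\ell\}}\Delta f$ is continuous on $(0,\infty)$, and
\begin{equation}\label{touch}
\tau_iZ_t\leq\Theta(k)+k\sum_ja_{ij}\int_Eu_j\dd x\leq\Theta(k)+(AU^*)_iZ_s .
\end{equation}
It remains to prove that $\Theta(k)\leq4\pi s_0Z_{ss}$. For $0<\ell<k$, integration by parts gives
\begin{equation}\label{layer}
\int_{\{\ell<f<k\}}|\nabla f|^2\dd x
=-\int_{\R^2}\min\{(f-\ell)_+,k-\ell\}\,\Delta f\dd x
=-\int_\ell^k\Theta .
\end{equation}
In particular $\Theta(k)\leq0$, so we may assume that $Z_{ss}(s_0,t_0)<0$. Because $U_i^*\leq Z$, there is a sequence $s_j\searrow s_0$ with $\ell_j:=f^*(s_j)\leq Z_s(s_j,t_0)<k$. The set $G_j:=\{\ell_j<f<k\}$ has measure at most $s_j-s_0$, and $|\{f>\ell\}|\geq s_0$ for $\ell<k$. The coarea formula, the isoperimetric inequality and \eqref{layer} yield
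\begin{equation*}
4\pi s_0(k-\ell_j)^2\leq\Big(\int_{G_j}|\nabla f|\dd x\Big)^2\leq-(s_j-s_0)\int_{\ell_j}^k\Theta .
\end{equation*}
It follows that
\begin{equation*}
\frac1{k-\ell_j}\int_{\ell_j}^k\Theta\leq4\pi s_0\,\frac{\ell_j-k}{s_j-s_0}
\leq4\pi s_0\,\frac{Z_s(s_j,t_0)-Z_s(s_0,t_0)}{s_j-s_0},
\end{equation*}
and we let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $D=\{(s,t):t_0\leq t\leq t_1,\ 0\leq s\leq L(t)\}$, where $L$ is continuous and positive, or $L\equiv\infty$. Let $V$ be a subsolution on $D$. Let $W\in C(D)$ be of class $C^{2,1}$ off the parabolic boundary, with $\cP(W)\geq0$ and $0\leq\partial_sW_i\leq C$ there. Suppose that $V\leq W$ for $t=t_0$, for $s=0$ and for $s=L(t)$. If $L\equiv\infty$, the last condition means $\limsup_{s\to\infty}\sup_t(V_i-W_i)\leq0$ for all $i$. Then $V\leq W$ on $D$.
\end{lemma}

\begin{proof}
Fix $K$ with $\tau_iK>C\sum_ja_{ij}$ for all $i$, and put $h:=\varepsilon\e^{Kt}$ with $\varepsilon>0$. Suppose that the inequalities $V_j<W_j+h$ do not all hold on $D$. Then there is a first time at which $V_i=W_i+h$ for some $i$ at some point. This point is off the parabolic boundary, and $V_j\leq W_j+h$ holds there for all $j$. By \eqref{visc} with $Z=W_i+h$, and since $a_{ij}\geq0$ and $\partial_sW_i\geq0$,
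\begin{equation*}
\cP_i(W)+\tau_iKh\leq\big((AV)_i-(AW)_i\big)\partial_sW_i\leq Ch\sum_ja_{ij}.
\end{equation*}
This contradicts the choice of $K$. Now let $\varepsilon\searrow0$.
\end{proof}

\section{Steady states}\label{sec:steady}

We treat steady states and self-similar solutions together. For $\alpha\in[0,\infty)^n$ and $\varepsilon\geq0$ consider
\begin{equation}\label{ode}
4\pi sB_i''+\big((AB)_i+\varepsilon\tau_is\big)B_i'=0\quad(s>0),\qquad B(0)=0,\quad B'(0)=\alpha .
\end{equation}
If $\varepsilon>0$, a solution $B$ gives the solution $B\big(s/(\varepsilon t)\big)$ of $\cP=0$.

\begin{lemma}\label{lem:ode}
Problem \eqref{ode} has a unique solution $B^{\alpha,\varepsilon}\in C^1([0,\infty))\cap C^2((0,\infty))$. It depends continuously on $(\alpha,\varepsilon)$, locally uniformly in $s$. Its $i$-th component vanishes if $\alpha_i=0$, and it is strictly increasing and concave if $\alpha_i>0$. The steady states $B^\alpha=B^{\alpha,0}$ satisfy $B^{\lambda\alpha}(s)=B^\alpha(\lambda s)$ for $\lambda>0$.
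\end{lemma}

\begin{proof}
The problem is equivalent to $B(0)=0$ together with
\begin{equation}\label{volterra}
B_i'(s)=\alpha_i\exp\Big(-\frac1{4\pi}\int_0^s\Big(\frac{(AB)_i(z)}{z}+\varepsilon\tau_i\Big)\dd z\Big).
\end{equation}
View the right side as a map $F$ acting on nonnegative continuous functions $g=B'$. Then $0\leq F(g)\leq\alpha$ and
\begin{equation*}
|F(g)-F(\tilde g)|(s)\leq C|\alpha|\int_0^s\max_{[0,z]}|g-\tilde g|\dd z .
\end{equation*}
Picard iteration and Gronwall's inequality give existence, uniqueness and continuous dependence. The other claims follow from \eqref{volterra} and uniqueness.
\end{proof}

We call $B^\alpha$ a \emph{bubble} if $\alpha\neq0$ and all components of $\sigma(\alpha)$ are finite. Some of them may vanish, and we call $\{i:\alpha_i>0\}$ the support of the bubble. We call $B^{\alpha,1}$ an \emph{expander} if $\alpha>0$. The mass of an expander is its limit at infinity, which is finite by \eqref{volterra}.

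\begin{lemma}\label{lem:tails}
\textup{(i)} Let $B$ be a bubble with mass $\sigma$ and support $J$. Then $(A\sigma)_i>4\pi$ for $i\in J$, and there are $c,C>0$ and $q\geq\gamma>1$ such that, for all $i\in J$ and $s>0$,
\begin{equation}\label{tail}
c(1+s)^{-q}\leq B_i'(s)\leq Cs^{-\gamma},\qquad (AB)_i(s)\geq c\min\{s,1\}.
\end{equation}
\textup{(ii)} If $\Phi$ is an expander of mass $m$, there are $c,C>0$ such that
\begin{equation}\label{tailexp}
c\,\e^{-\tau_is/(2\pi)}\leq m_i-\Phi_i(s)\leq C\e^{-\tau_is/(4\pi)}\qquad\text{for all }s\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $(AB)_i\leq(A\sigma)_i$, formula \eqref{volterra} gives $B_i'(s)\geq c(1+s)^{-(A\sigma)_i/(4\pi)}$. As $B_i'$ is integrable, $(A\sigma)_i>4\pi$. Choose $\gamma>1$ with $4\pi\gamma<(A\sigma)_i$ for all $i\in J$. Then $(AB)_i\geq4\pi\gamma$ for large $s$, which gives the upper bound for $B_i'$. The last bound holds because $(AB)_i$ is concave, nondecreasing and not identically zero.

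(ii) By \eqref{volterra}, $c(1+s)^{-(Am)_i/(4\pi)}\leq\e^{\tau_is/(4\pi)}\Phi_i'(s)\leq C$. Integrate over $(s,\infty)$.
\end{proof}

The next alternative takes the place of an explicit formula for the steady states.

\begin{proposition}\label{prop:alt}
For every $m\in(0,\infty)^n$, at least one of the following holds.
\begin{enumerate}
\item[(a)] $B^\alpha(s)=\kappa m$ for some $\alpha>0$, $s>0$ and $\kappa>1$.
\item[(b)] There is a bubble of mass $\sigma\leq m$.
\end{enumerate}
In case \textup{(a)} we have $\Lambda(m)<1$. Hence \textup{(b)} holds whenever $\Lambda(m)\geq1$.
\end{proposition}

\begin{proof}
Let $S:=\{\alpha\geq0:\sum_i\alpha_i=1\}$. For $k\in\mathbb N$, the map
\begin{equation*}
\alpha\mapsto B^\alpha(k)\Big/\sum_iB_i^\alpha(k)
\end{equation*}
is continuous from $S$ to $S$, and it sends each face of $S$ into itself by Lemma~\ref{lem:ode}. Such a map is onto: on $\partial S$ it is linearly homotopic to the identity within $\partial S$, so its degree is one. Thus there are $\alpha^k\in S$ and $\kappa_k>0$ with $B^{\alpha^k}(k)=\kappa_km$, and necessarily $\alpha^k>0$.

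If some $\kappa_k>1$, then (a) holds. Otherwise pass to a subsequence with $\alpha^k\to\alpha\in S$. For each fixed $s$, monotonicity and continuous dependence give $B^\alpha(s)=\lim_kB^{\alpha^k}(s)\leq m$. Hence $\sigma(\alpha)\leq m$, which is (b). Finally, (a) implies $\Lambda(m)\leq1/\kappa$ by \eqref{Lambda}.
\end{proof}

We also record a direct consequence of \eqref{Lambda} and scaling:
\begin{equation}\label{barrier}
\text{if }\Lambda(m)<1,\text{ then }B^\alpha(1)>m\text{ for some }\alpha>0 .
\end{equation}

\section{Finite-time blow-up}\label{sec:blowup}

Here we prove that supercritical masses lead to blow-up for all radial data.

\begin{theorem}\label{thm:blowup}
If $u_0$ is radial and satisfies \eqref{data} with $\Lambda(m)>1$, then $\Tm<\infty$.
\end{theorem}

A truncated moment inequality prevents the mass from leaving a large disc too quickly.

\begin{lemma}\label{lem:moment}
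There is $C_0=C_0(m,\tau)$ such that every radial solution satisfies
\begin{equation*}
U_i(L,t)\geq U_i(L/2,t_0)-C_0\,\frac{t-t_0}{L}\qquad\text{for }L>0,\ 0<t_0\leq t<\Tm .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varphi(x)=\zeta(\pi|x|^2/L)$, where $\zeta$ is smooth and nonincreasing, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then $|\Delta\varphi|\leq C/L$. Also $\nabla\varphi\cdot\nabla v_i\geq0$, because both fields point towards the origin. Hence
\begin{equation*}
\tau_i\frac{\mathrm d}{\mathrm dt}\int_{\R^2}\varphi u_i\dd x
=\int_{\R^2}(\Delta\varphi+\nabla\varphi\cdot\nabla v_i)u_i\dd x\geq-\frac{Cm_i}{L},
\end{equation*}
and we integrate in time.
\end{proof}

The main step is the construction of a collapsing subsolution.

\begin{lemma}\label{lem:subsol}
Let $B$ be a bubble with support $J$, let $\gamma>1$ be as in \eqref{tail}, and let $\kappa>1$ and $\delta>0$. There is $\eta>0$ with the following property. If $0<p_0\leq L$ and
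\begin{equation}\label{p}
p'=-\eta\,(p/L)^{1/\gamma},\qquad p(t_0)=p_0,
\end{equation}
then the function
\begin{equation*}
V_i(s,t):=\kappa B_i\Big(\frac{s}{p(t)}\Big)+\frac{\delta s}{L}\quad(i\in J),\qquad V_i:=0\quad(i\notin J)
\end{equation*}
satisfies $\cP(V)\leq0$ for $s>0$ and $t_0<t<t_0+T_0$. Here $t_0+T_0$ is the time at which $p$ vanishes, and
\begin{equation}\label{T0}
\frac{T_0}{L}=\frac{\gamma}{(\gamma-1)\eta}\Big(\frac{p_0}{L}\Big)^{1-1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{T0} follows by integrating \eqref{p}. For $i\notin J$ we have $\cP_i(V)=0$. Let $i\in J$, and write $y=s/p$ and $\nu=|p'|\leq\eta$. By \eqref{steady} and $(AV)_i\geq\kappa(AB)_i(y)$,
\begin{equation}\label{residual}
\frac p\kappa\,\cP_i(V)\leq\tau_i\nu yB_i'(y)-(\kappa-1)(AB)_i(y)B_i'(y)-\frac{\delta p}{L}(AB)_i(y).
\end{equation}
Let $c,C$ be the constants in \eqref{tail}. Put $\bar\tau:=\max_i\tau_i$ and $c_1:=(\kappa-1)c/\bar\tau$, and choose $\eta\in(0,c_1]$ so small that
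\begin{equation*}
\bar\tau Cc_1^{1-\gamma}\eta^\gamma\leq c\,\delta .
\end{equation*}
If $\nu y\leq c_1$, then $\nu\max\{y,1\}\leq c_1$, and therefore
\begin{equation*}
\tau_i\nu y\leq(\kappa-1)c\min\{y,1\}\leq(\kappa-1)(AB)_i(y).
\end{equation*}
In this case the second term on the right of \eqref{residual} absorbs the first. If $\nu y>c_1$, then $y>1$ and
\begin{equation*}
\tau_i\nu yB_i'(y)\leq\bar\tau C\nu y^{1-\gamma}\leq\bar\tau Cc_1^{1-\gamma}\nu^\gamma
=\bar\tau Cc_1^{1-\gamma}\eta^\gamma\frac pL\leq\frac{\delta p}{L}(AB)_i(y).
\end{equation*}
In this case the third term absorbs the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Proposition~\ref{prop:alt}, applied to $m/\Lambda(m)$, gives a bubble $B=B^\alpha$ of mass $\sigma\leq m/\Lambda(m)$. Choose $\kappa>1$ and $\delta>0$ with
\begin{equation*}
\kappa\sigma_i+3\delta\leq m_i\qquad\text{for all }i,
\end{equation*}
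and take $\eta$ from Lemma~\ref{lem:subsol}. Fix $t_0\in(0,\Tm)$ and $s_1>0$ with $U_i(s_1,t_0)\geq m_i-\delta$ for all $i$. By positivity there is $c_2>0$ such that $U_i(s,t_0)\geq c_2s$ on $[0,s_1]$. Choose $p_0$ with $\kappa\alpha_i+\delta\leq c_2p_0$ for all $i$. By \eqref{T0} we can then choose $L\geq\max\{p_0,2s_1\}$ so large that $C_0T_0/L\leq\delta$.

For $s\leq s_1$ we have $V_i(s,t_0)\leq(\kappa\alpha_i+\delta)s/p_0\leq U_i(s,t_0)$. For all $s\leq L$ and all $t$ we have $V_i\leq\kappa\sigma_i+\delta\leq m_i-2\delta$. Hence $V\leq U$ on $[0,L]$ at time $t_0$.

Suppose that $\Tm>t_0+T_0$. By Lemma~\ref{lem:moment}, $U_i(L,t)\geq m_i-2\delta\geq V_i(L,t)$ for $t_0\leq t<t_0+T_0$. Both functions vanish at $s=0$. Lemma~\ref{lem:comp} gives $V\leq U$ on $[0,L]\times[t_0,t_0+T_0)$. Comparing slopes at $s=0$, we find for $i$ in the support of $B$ that
\begin{equation*}
u_i(0,t)\geq\frac{\kappa\alpha_i}{p(t)}\to\infty\qquad\text{as }t\nearrow t_0+T_0 .
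\end{equation*}
This is a contradiction, so $\Tm\leq t_0+T_0$.
\end{proof}

\section{Global boundedness and asymptotic stability}\label{sec:sub}

We now use the solutions of \eqref{ode} as upper barriers. Radial symmetry is assumed only where it is stated.

\subsection{$\varepsilon$-regularity}

The following criterion is the analogue of \cite[Proposition~5.1]{MWY}. We will apply it to critical masses in Section~\ref{sec:crit}.

\begin{proposition}\label{prop:eps}
Let $t_0\in[0,\Tm)$ and $L>0$, and let $\mu\in(0,\infty)^n$ satisfy $\Lambda(\mu)<1$. If $U^*(L,t)\leq\mu$ for all $t\in[t_0,\Tm)$, then $u$ is global and bounded.
\end{proposition}

\begin{proof}
By \eqref{barrier} there is $\alpha>0$ with $B^\alpha(1)>\mu$. Let $W(s):=B^\alpha(\lambda s)$, where $\lambda\geq1/L$ and $\lambda\mu_i\geq\|u_i(t_0)\|_{L^\infty}$ for all $i$. For $1/\lambda\leq s\leq L$ we have $W(s)\geq\mu\geq U^*(s,t)$ for all $t\geq t_0$. For $s\leq1/\lambda$, concavity and \eqref{Ustar} give $W_i(s)\geq\lambda\mu_is\geq U_i^*(s,t_0)$. By Lemmas~\ref{lem:sym} and \ref{lem:comp}, $U^*\leq W$ on $[0,L]\times[t_0,\Tm)$. Then \eqref{Ustar} yields $\|u_i(t)\|_{L^\infty}\leq\lambda\alpha_i$, and \eqref{ext} shows that $\Tm=\infty$.
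\end{proof}

\subsection{Decay and stability}

Subcritical solutions decay at the rate of the heat flow.

\begin{theorem}\label{thm:sub}
Assume \eqref{data} and $\Lambda(m)<1$. Then $u$ is global and bounded, and $\|u(t)\|_{L^\infty}\leq C(m,A,\tau)/t$ for $t>0$. There is exactly one expander $\Phi$ of mass $m$. If $u_0$ is radial, then for all $i$ and $1\leq p<\infty$,
\begin{equation*}
t\,u_i(\sqrt t\,x,t)\to\Phi_i'(\pi|x|^2)\quad\text{in }L^p(\R^2)\quad\text{as }t\to\infty .
\end{equation*}
\end{theorem}

We need two lemmas. The first describes the rescaled limit of any global radial solution.

\begin{lemma}\label{lem:limit}
Let $u$ be radial and global. There is a function $\Phi$ such that
\begin{equation*}
U(\lambda s,\lambda t)\to\Phi(s/t)\quad\text{in }C^{2,1}_{\mathrm{loc}}((0,\infty)^2)\quad\text{as }\lambda\to\infty .
\end{equation*}
If $\liminf_{t\to\infty}t\|u(t)\|_{L^\infty}<\infty$, then $\Phi$ is an expander of mass $m$.
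\end{lemma}

\begin{proof}
For $\lambda\geq1$, the function $U(\lambda s,\lambda t)$ solves $\cP=0$ and dominates $U$ at $t=0$. Both tend to $m$ as $s\to\infty$, locally uniformly in $t\geq0$. By Lemma~\ref{lem:comp}, $U(s,t)\leq U(\lambda s,\lambda t)$. Hence $U(ty,t)$ is nondecreasing in $t$, and it has a limit $\Phi(y)$ with $U(y,1)\leq\Phi(y)\leq m$. In particular $\Phi(\infty)=m$.

Each component of $U(\lambda s,\lambda t)$ is bounded and solves a linear parabolic equation whose coefficients are locally bounded in $s>0$, uniformly in $\lambda$. Interior $W^{2,1}_p$ and Schauder estimates give the stated convergence. So $\Phi$ solves the differential equation in \eqref{ode} with $\varepsilon=1$.

Under the last assumption, $\Phi_i(y)\leq Cy$. Then $(A\Phi)_i(y)/y$ is bounded, and integrating the differential equation gives \eqref{volterra} for some $\alpha\geq0$. Since $\Phi(\infty)=m>0$, we have $\alpha>0$.
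\end{proof}

\begin{lemma}\label{lem:order}
Let $\Phi$ be an expander of mass $m$. Let $V:[0,\infty)\to[0,\infty)^n$ be nondecreasing, and suppose that for some $c,C>0$,
\begin{equation}\label{order}
V_i(s)\leq Cs,\qquad m_i-V_i(s)\geq c\,\e^{-\tau_is/(2\pi)}\qquad\text{for all }i\text{ and }s\geq0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $V$ is a time-independent subsolution, then $V\equiv0$. In particular, no bubble has mass $\sigma\leq m$.
\item[(ii)] If $V$ is an expander of mass $m$, then $V=\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $V(s)\leq\Phi(s/\delta)$ for all $s\geq0$ if $\delta>0$ is small. For $s\geq1$ this follows from \eqref{tailexp} and \eqref{order}. Choose $y_0$ with $\Phi(y_0)\geq V(1)$. For $\delta y_0\leq s\leq1$ the claim follows by monotonicity. For $s\leq\delta y_0$, concavity gives $\Phi_i(s/\delta)\geq\Phi_i(y_0)s/(\delta y_0)\geq Cs$ when $\delta$ is small. This proves the claim.

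Now apply Lemma~\ref{lem:comp} with $W=\Phi(s/(t+\delta))$. In case (i) we get $V(s)\leq\Phi(s/(t+\delta))$, and the right side tends to $0$ as $t\to\infty$. A bubble of mass $\sigma\leq m$ satisfies \eqref{order} by \eqref{tail}, so none exists.

In case (ii) we get $V(s/(t+1))\leq\Phi(s/(t+\delta))$. Setting $s=ty$ and letting $t\to\infty$ gives $V\leq\Phi$. Every expander of mass $m$ satisfies \eqref{order} by \eqref{tailexp}, so the roles of $V$ and $\Phi$ can be exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Proposition~\ref{prop:eps} with $\mu=m$ shows that $u$ is global and bounded. By \eqref{barrier} and Lemma~\ref{lem:ode}, there are $\alpha>0$ and $\varepsilon>0$, depending only on $m$, $A$ and $\tau$, such that $\Psi:=B^{\alpha,\varepsilon}$ satisfies $\Psi(1)>m$. Choose $\delta>0$ with $\varepsilon\delta\|u_{0,i}\|_{L^\infty}\leq m_i$ for all $i$, and put
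\begin{equation*}
L(t):=\varepsilon(t+\delta),\qquad W(s,t):=\Psi\big(s/L(t)\big).
\end{equation*}
Then $\cP(W)=0$, and $W>m\geq U^*$ for $s=L(t)$. For $s\leq L(0)$, concavity gives $W_i(s,0)\geq m_is/(\varepsilon\delta)\geq U_i^*(s,0)$. By Lemmas~\ref{lem:sym} and \ref{lem:comp}, $U^*\leq W$ for $s\leq L(t)$. Hence, by \eqref{Ustar},
\begin{equation*}
\|u_i(t)\|_{L^\infty}\leq\frac{\alpha_i}{\varepsilon(t+\delta)}\qquad\text{for all }t>0 .
\end{equation*}

For any radial datum of mass $m$, the limit $\Phi$ in Lemma~\ref{lem:limit} is therefore an expander of mass $m$. It is unique by Lemma~\ref{lem:order}(ii). The convergence of the $s$-derivatives in Lemma~\ref{lem:limit} means that $tu_i(\sqrt t\,x,t)\to\Phi_i'(\pi|x|^2)$ for $x\neq0$. These functions are nonnegative and all have integral $m_i$, so Scheff\'e's lemma gives convergence in $L^1$. The uniform bound then gives convergence in $L^p$.
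\end{proof}

\begin{corollary}\label{cor:equiv}
For $m\in(0,\infty)^n$ the following are equivalent: $\Lambda(m)<1$; there is an expander of mass $m$; no bubble has mass $\sigma\leq m$.
\end{corollary}

\begin{proof}
The first statement implies the second by Theorem~\ref{thm:sub}. The second implies the third by Lemma~\ref{lem:order}(i). The third implies the first by Proposition~\ref{prop:alt}.
\end{proof}

\section{Global existence at the critical mass}\label{sec:crit}

On the threshold the solutions remain global, but the decay estimate is lost.

\begin{theorem}\label{thm:crit}
Assume \eqref{data} and $\Lambda(m)=1$. Then $\Tm=\infty$. If $u_0$ is radial, then $t\|u(t)\|_{L^\infty}\to\infty$ as $t\to\infty$.
\end{theorem}

As in \cite{Su,MWY}, the point is that the whole mass cannot concentrate in finite time. We prove this through a quantitative strong maximum principle for $U^*$.

\begin{lemma}\label{lem:smp}
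For every solution $u$ and every $t_0\in(0,\Tm)$, there are $\eta,K>0$ such that
\begin{equation*}
U_i^*(2,t)\leq m_i-\eta\,\e^{-K(t-t_0)}\qquad\text{for all }i\text{ and }t\in[t_0,\Tm).
\end{equation*}
\end{lemma}

\begin{proof}
Since $u(\cdot,t_0)>0$, the number $\eta:=\min_i\big(m_i-U_i^*(3,t_0)\big)$ is positive. Let $M:=\max_i(Am)_i$ and $\phi(s):=(s-1)^2(3-s)^2$. On $[1,3]$ we have $0\leq\phi\leq1=\phi(2)$. At both endpoints $\phi'=0$ and $\phi''>0$, while $\phi>0$ in between. Hence there is $K>0$ such that
\begin{equation*}
4\pi s\phi''-M|\phi'|+\tau_iK\phi\geq0\qquad\text{on }[1,3]\text{ for all }i .
\end{equation*}
Fix $i$. For $\varepsilon>0$, the function
\begin{equation*}
Z:=m_i+\varepsilon t-\eta\,\e^{-K(t-t_0)}\phi(s)
\end{equation*}
satisfies $\tau_iZ_t>4\pi sZ_{ss}+M|Z_s|$ on $[1,3]\times[t_0,\Tm)$. It exceeds $U_i^*$ for $t=t_0$ and for $s\in\{1,3\}$. Since $0\leq(AU^*)_i\leq M$, a first point of contact would contradict Lemma~\ref{lem:sym}. Thus $U_i^*<Z$. Set $s=2$ and let $\varepsilon\searrow0$.
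\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that $\Tm<\infty$, and fix $t_0\in(0,\Tm)$. Lemma~\ref{lem:smp} gives $\theta\in(0,1)$ such that $U^*(2,t)\leq\theta m$ on $[t_0,\Tm)$. Since $\Lambda(\theta m)=\theta<1$, Proposition~\ref{prop:eps} shows that $u$ is global, a contradiction.

If $u$ is radial and $\liminf_{t\to\infty}t\|u(t)\|_{L^\infty}<\infty$, then Lemma~\ref{lem:limit} produces an expander of mass $m$. This is excluded by Corollary~\ref{cor:equiv}.
\end{proof}

\begin{remark}
Suppose that $A$ also has negative entries, which describe repulsion, and let $A_+:=(\max\{a_{ij},0\})$. Proposition~\ref{prop:local} is unchanged, and \eqref{touch} holds with $A_+$ on the right. So $U^*$ is a subsolution for the matrix $A_+$. The proofs of global existence and of the decay estimate use nothing else about $u$. These conclusions therefore hold for every real matrix, with $\Lambda$ computed from $A_+$. We do not claim that the resulting condition is sharp for all sign patterns.
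\end{remark}

\section{Evaluation of the threshold}\label{sec:eval}

It remains to prove Theorem~\ref{thm:eval}.

\begin{proof}[Proof of Theorem~\ref{thm:eval}\textup{(1)}]
Let $\theta>0$. By Corollary~\ref{cor:equiv} and homogeneity, $\Lambda(m)\geq\theta$ if and only if $\sigma(\alpha)\leq m/\theta$ for some $\alpha\neq0$. This is \eqref{dual}.

For $p>0$, the function $W^p(s):=ms/(s+p)$ satisfies
\begin{equation*}
\cP_i(W^p)=\big(8\pi-(Am)_i\big)\frac{m_i\,ps}{(s+p)^3}.
\end{equation*}
If $(Am)_i\geq8\pi$ for all $i$, then $W^1$ is a nonzero subsolution that satisfies \eqref{order}. By Lemma~\ref{lem:order}(i) there is no expander of mass $m$, so $\Lambda(m)\geq1$.

If $(Am)_i\leq8\pi$ for all $i$, consider any datum of mass $\theta m$ with $\theta<1$. By \eqref{Ustar} we have $U^*(\cdot,0)\leq W^p$ for small $p$. By Lemma~\ref{lem:comp} the solution is bounded, hence global. Theorem~\ref{thm:blowup} then gives $\Lambda(\theta m)\leq1$, and so $\Lambda(m)\leq1$. The two bounds now follow by homogeneity.
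\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}\textup{(2)}]
Put $Q_J(x):=\sum_{i,j\in J}w_ia_{ij}x_ix_j-8\pi\sum_{i\in J}w_ix_i$. Integrating \eqref{steady} over $(0,s)$ gives the moment identity
\begin{equation*}
\int_0^s(AB)_iB_i'\dd z-4\pi B_i(s)=-4\pi sB_i'(s).
\end{equation*}
Multiply by $2w_i$, sum over $i\in J$, and use the symmetry of $(w_ia_{ij})$. Dropping the nonnegative terms with $j\notin J$, we obtain
\begin{equation}\label{poho}
Q_J(B(s))\leq-8\pi s\sum_{i\in J}w_iB_i'(s),
\end{equation}
with equality if $B_j\equiv0$ for all $j\notin J$.

If $\Lambda(m)<1$, then Corollary~\ref{cor:equiv} and Proposition~\ref{prop:alt} give $B^\alpha(s)=\kappa m$ with $\alpha>0$ and $\kappa>1$. By \eqref{poho}, $Q_J(\kappa m)<0$ for every nonempty $J$. Hence $R(m)<1$.

If $\Lambda(m)\geq1$, take a bubble of mass $\sigma\leq m$, and let $J$ be its support. Letting $s\to\infty$ in \eqref{poho} and using \eqref{tail}, we get $Q_J(\sigma)=0$. For $x\geq\sigma$ and $i\in J$, Lemma~\ref{lem:tails} gives $\partial_iQ_J(x)\geq2w_i\big((A\sigma)_i-4\pi\big)>0$. Thus $Q_J(m)\geq0$, and $R(m)\geq1$.

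Both $\Lambda$ and $R$ are nonnegative and homogeneous of degree one, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}\textup{(3)}]
If $\Lambda(m)\geq1$, there is a bubble of mass $\sigma\leq m$. For each $i$ in its support, $a_{i,i+1}\sigma_{i+1}>4\pi$ by Lemma~\ref{lem:tails}. So the support contains every index, and $b_i>4\pi$ for all $i$. This proves the first claim.Next suppose that $\Lambda(m)\leq1$ and $\min_ib_i\geq\beta>4\pi$. Fix $\theta<1<\gamma$, depending only on $\beta$, with $4\pi\gamma<\theta\beta$. By \eqref{barrier} there is $\alpha>0$ with $B^\alpha(1)>\theta m$. The functions $Y_i:=a_{i,i+1}B_{i+1}^\alpha$ are concave and increasing, and
\begin{equation*}
4\pi sY_i''+Y_{i+1}Y_i'=0,\qquad Y_i(0)=0,\qquad Y_i(\infty)>\theta b_i .
\end{equation*}
Define $s_i$ by $Y_i(s_i)=4\pi\gamma$. The function $s^\gamma Y_i'$ is nonincreasing for $s\geq s_{i+1}$, and $s_{i+1}Y_i'(s_{i+1})\leq Y_i(s_{i+1})$ by concavity. Hence
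\begin{equation}\label{cycle}
Y_i(\infty)-Y_i(s)\leq\frac{Y_i(s_{i+1})}{\gamma-1}\Big(\frac{s}{s_{i+1}}\Big)^{1-\gamma}\qquad\text{for }s\geq s_{i+1}.
\end{equation}
If $s_i>s_{i+1}$, the choice $s=s_i$ gives
\begin{equation*}
\theta\beta-4\pi\gamma\leq\frac{4\pi\gamma}{\gamma-1}\Big(\frac{s_i}{s_{i+1}}\Big)^{1-\gamma}.
\end{equation*}
So $s_i\leq Cs_{i+1}$ for all $i$, with some $C=C(\beta)\geq1$. Going around the cycle, we get $s_{i+1}\leq C^{n-1}s_i$. Concavity then gives $Y_i(s_{i+1})\leq4\pi\gamma C^{n-1}$. By \eqref{cycle} with $s=s_{i+1}$,
\begin{equation*}
b_i\leq\frac{4\pi\gamma^2C^{n-1}}{\theta(\gamma-1)}=:K\qquad\text{for all }i .
\end{equation*}
This proves the second claim.

Finally, use $b_1,\dots,b_n$ as linear coordinates, and let $P$ be a nonzero polynomial that vanishes on the nonempty set $\{\Lambda=1\}$. Then $P$ has degree $d\geq1$ in some variable $b_k$. Let $P_*$ be the coefficient of $b_k^d$, which is a nonzero polynomial in the other variables. Fix $j\neq k$, and fix values $b_l>4\pi$ for $l\neq j,k$. By the first two claims and the continuity of $\Lambda$, there are points of $\{\Lambda=1\}$ with these values for which $b_k\to\infty$ and $b_j\to4\pi$. Dividing $P$ by $b_k^d$ along them shows that $P_*$ vanishes at $b_j=4\pi$. Thus $P_*$ is divisible by $\prod_{j\neq k}(b_j-4\pi)$, and $\deg P\geq d+n-1\geq n$.
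\end{proof}

\end{document}
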